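# Convergence of standing terraces, and its failure, for analytic gradient systems in one unbounded spatial dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a parabolic gradient system $\Gamma u_t=-\nabla V(u)+u_{xx}$ on the real line, a bistable solution of finite asymptotic energy breaks up into fronts that drift apart. Risler proved that the shapes of these fronts converge when the set of stationary profiles is totally disconnected, and asked whether this hypothesis can be removed. For analytic potentials, the answer turns out to depend on $\Gamma$. If $\Gamma$ is the identity and the tails of neighbouring profiles are not orthogonal, every such solution converges to a single chain of profiles moving at explicit logarithmic rates, however degenerate or singular the set of profiles may be. This extends Simon's convergence theorem to solutions with any number of fronts. If $\Gamma$ is not the identity, the conclusion is false in general: for an explicit polynomial potential, matrices $\Gamma$ arbitrarily close to the identity, and an open set of initial conditions, no standing terrace is approached.

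## 1 Introduction

The systems considered here read
$$\Gamma u_t=-\nabla V(u)+u_{xx},\qquad x\in\mathbb R,\quad u\in\mathbb R^d,\tag{1}$$
with $\Gamma$ symmetric and positive definite. In the variable $\Gamma^{1/2}u$, this is the general gradient system with diffusion matrix $\mathcal D=\Gamma^{-1}$.

On a bounded interval, if $V$ is analytic, every bounded solution converges to one stationary solution. This is Simon's theorem [16], and it needs no information on the set of stationary solutions. On the whole line, the description of bistable solutions was begun by Fife and McLeod [9] for scalar equations, and carried out for systems by Risler [14, 15]. In [14], a bistable solution of finite asymptotic energy is shown to approach a *standing terrace*, made of finitely many stationary profiles moving away from one another. The proof requires the set of profiles to be totally disconnected, which typically fails when $V$ has a continuous symmetry. The second open question of [14] asks whether this hypothesis is needed, in particular for $O(2)$-symmetric potentials.

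Simon's argument does not apply to a solution with two or more fronts. Neighbouring fronts repel each other with forces of order $1/t$, which are not integrable in time. The trajectory has infinite length, and the forces may drive each profile indefinitely along a continuum of stationary solutions. The purpose of this paper is to decide whether they do.

For $\Gamma=I$ they do not, under a condition on the tails of the profiles (Theorem 1). The energy, multiplied by $t$ and corrected by first moments of the energy density, is a Lyapunov function in the time $\log t$. It satisfies a Łojasiewicz inequality in which $t$ plays the role of a Lagrange multiplier.

For $\Gamma\ne I$ this Lyapunov function is lost, and convergence can fail (Theorem 3). The example is built on a front that behaves like a screw, for which translation and internal rotation are coupled.

Earlier results on interacting fronts concern scalar equations or nondegenerate profiles [2, 8, 13], or give upper bounds on the speeds [1]. The logarithmic law for the positions is known in scalar models with a unique nondegenerate profile; see Côte and Zaag [7], and Côte, Martel and Yuan [6]. Łojasiewicz–Simon inequalities near several bubbles have recently been obtained for the Yamabe functional [11].

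Several tools below have predecessors. The local energy identity is the one used in [1]. First moments of the energy were used to prove convergence by Busca, Jendoubi and Poláčik [4]. The passage to logarithmic time follows Giga and Kohn [10]. Lemma 6 is in the spirit of the proof of Thom's gradient conjecture by Kurdyka, Mostowski and Parusiński [12], extended to evolution equations in [5]. The finite-dimensional reduction is the broken-geodesic construction of Morse theory.

## 2 Assumptions, notation, and statement of the results

### 2.1 Potential and solutions

Throughout, $V:\mathbb R^d\to\mathbb R$ is real analytic and satisfies two hypotheses of [14], the relevant level of $V$ being normalized to $0$.

- **(H$_{\rm coerc}$)** $\liminf_{|u|\to\infty}u\cdot\nabla V(u)/|u|^2>0$.
- **(H$_{\rm only\text{-}min}$)** Every critical point in $V^{-1}(0)$ is a nondegenerate local minimum.

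Let $\mathcal M$ be the finite set of these minima. Initial conditions belong to $H^1_{\rm ul}(\mathbb R,\mathbb R^d)$. A solution is *bistable*, connecting $m_-\in\mathcal M$ to $m_+\in\mathcal M$, if $\limsup_{x\to\pm\infty}|u(x,t)-m_\pm|\to0$ as $t\to+\infty$. Set
$$e=\tfrac12|u_x|^2+V(u),\qquad H=\tfrac12|u_x|^2-V(u).$$
By [14], for $c$ large, $\int_{-ct}^{ct}e\,dx$ has a limit $E_\infty\in[-\infty,+\infty)$, the *asymptotic energy*. Call a bistable solution *relaxing* if $E_\infty$ is finite.

### 2.2 Profiles, chains, and standing terraces

A *profile* is a nonconstant solution of $\phi''=\nabla V(\phi)$ that tends to a point of $\mathcal M$ at each end of $\mathbb R$. Its Hamiltonian $H$ vanishes, so its energy is $\mathcal E[\phi]=\int|\phi'|^2>0$.

A *chain* from $m_-$ to $m_+$ is a sequence $(\phi_1,\dots,\phi_q)$, $q\ge0$, where $\phi_i$ is a profile from $m_{i-1}$ to $m_i$, with $m_0=m_-$ and $m_q=m_+$. Its energy is $\sum\mathcal E[\phi_i]$. A solution *approaches a standing terrace* if, for some chain and some functions $x_i(t)$ with $x_i'\to0$ and $x_{i+1}-x_i\to+\infty$,
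$$\sup_{x}\Big|u(x,t)-m_--\sum_{i=1}^q\big[\phi_i(x-x_i(t))-m_{i-1}\big]\Big|\to0.\tag{2}$$

### 2.3 Tails and gaps

For $m\in\mathcal M$, let $\mu(m)^2$ be the smallest eigenvalue of $D^2V(m)$. If a profile $\phi$ tends to $m$ at $\pm\infty$, its *tail* at that end is
$$a_\pm(\phi)=\lim_{x\to\pm\infty}e^{\mu(m)|x|}(\phi(x)-m).$$
This vector belongs to the eigenspace of $\mu(m)^2$.

Let $\mathfrak g$ be the space of skew-symmetric matrices $J$ such that $\nabla V(u)\cdot Ju\equiv0$; it may be $\{0\}$. Differentiating this identity shows that $Jm=0$ for $m\in\mathcal M$.

- **(H$_{\rm tail}$)** For every chain from $m_-$ to $m_+$ of energy at most $E_\infty$, and every $i<q$, either $a_+(\phi_i)\cdot a_-(\phi_{i+1})\ne0$, or $Ja_+(\phi_i)\cdot a_-(\phi_{i+1})\ne0$ for some $J\in\mathfrak g$.

This holds, for instance, if the eigenvalues $\mu(m)^2$ are simple and no profile has a zero tail. It allows continua of profiles, singular or not, and linearizations with arbitrary kernels.

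Fix a small $\delta_0>0$ (see §3.2), and let
$$\Sigma(t)=\{x:\operatorname{dist}(u(x,t),\mathcal M)\ge\delta_0\}.$$
A *gap at $m$* is a bounded component of $\mathbb R\setminus\Sigma(t)$ on which $|u-m|<\delta_0$. The following alternative hypothesis bears on the solution only.

- **(H$_{\rm gap}$)** There is $C$ such that, for large $t$, every gap at any $m\in\mathcal M$ has length at most $C$, or at least $\mu(m)^{-1}\log t-C$.

### 2.4 Main results

Given a chain, put $M_i=\mathcal E[\phi_i]$ and $\mu_i=\mu(m_i)$, and define $v_i$ and $h_i$ by
$$v_{i+1}-v_i=\frac1{\mu_i},\qquad\sum_{i=1}^qM_iv_i=0,\qquad h_i=-\sum_{j\le i}M_jv_j.\tag{3}$$
Since $(v_i)$ is increasing with weighted mean zero, $h_i>0$ for $0<i<q$.

**Theorem 1 (convergence).** *Let $\Gamma=I$, and let $u$ be a relaxing solution for which (H$_{\rm tail}$) or (H$_{\rm gap}$) holds. Then there is a chain from $m_-$ to $m_+$, of energy $E_\infty$, with the following properties.*

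1. *The limit (2) holds with $x_i(t)=v_i\log t$.*
2. *For $0<i<q$ and all $J\in\mathfrak g$,*
$$-2\mu_i^2\,a_+(\phi_i)\cdot a_-(\phi_{i+1})=h_i,\qquad Ja_+(\phi_i)\cdot a_-(\phi_{i+1})=0.$$

Conclusion 1 clearly implies (H$_{\rm gap}$). Thus, for every potential as in §2.1, (H$_{\rm gap}$) is necessary and sufficient for conclusion 1.

**Corollary 2 (isotropic potentials).** *Let $\Gamma=I$ and $d\ge2$, and let $V$ be $O(d)$-invariant with $\mathcal M=\{0\}$. Every relaxing solution either tends uniformly to $0$, or satisfies*
$$\sup_x\Big|u(x,t)-\sum_{i=1}^q(-1)^i\,w\Big(x-\frac{2i-q-1}{2\mu(0)}\log t-c_i\Big)\mathbf n\Big|\to0$$
*for some $q\ge1$, some constants $c_i$ and some unit vector $\mathbf n$. Here $w$ is the even positive scalar pulse.*

Indeed, the angular momenta of a profile vanish, so profiles have the form $w(x-c)\mathbf n$. Their tails are positive multiples of $\mathbf n$. Hence (H$_{\rm tail}$) holds, and conclusion 2 forces consecutive vectors $\mathbf n$ to be opposite.

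**Theorem 3 (failure of convergence).** *There exist a polynomial $V$ on $\mathbb R^5$ satisfying the hypotheses of §2.1, points $m_\pm\in\mathcal M$, and matrices $\Gamma_\eta$, $0\le\eta<1$, with $|\Gamma_\eta-I|=\eta$, such that the following holds for $\Gamma=\Gamma_\eta$.*

1. *The bistable initial conditions connecting $m_-$ to $m_+$ with $E_\infty<1/2$ form a nonempty open set. The corresponding solutions are relaxing and satisfy (H$_{\rm tail}$).*
2. *If $\eta>0$, none of these solutions approaches a standing terrace.*

For $\eta=0$, all these solutions converge by Theorem 1. The proofs also settle the analytic part of the third question of [14].

**Proposition 4 (single front).** *For any $\Gamma$, a relaxing solution that approaches a standing terrace with $q=1$ converges uniformly to a stationary solution.*

### 2.5 Additional remarks

Analyticity is used only on a ball containing a neighbourhood of the range of $u$; smoothness suffices elsewhere. So Corollary 2 applies to bounded relaxing solutions for $V(z)=|z|^2/2-|z|^4/4$, the first example proposed in [14], after $V$ is modified far from the origin. The second example proposed there violates (H$_{\rm only\text{-}min}$) and is not covered.

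One case is left open. When $\Gamma=I$ and both (H$_{\rm tail}$) and (H$_{\rm gap}$) fail, the interaction between fronts is of higher order, and convergence to a terrace is neither proved nor disproved here.

### 2.6 Organization of the paper

Sections 3 to 6 are valid for every $\Gamma$. They show that the number of fronts is eventually constant, reduce the energy to finitely many variables, and give a priori rates. Theorem 1 is proved in Section 7 and Theorem 3 in Section 8.

## 3 Preliminaries

Estimates are stated for large $t$. The constants $C,c>0$ and the small exponent $\beta>0$ may change from line to line. The $L^2$ norm in space is written $\|\cdot\|$.

### 3.1 Relaxation and cut-off

Let $u$ be a relaxing solution. The following facts are proved in [14] (Theorem 1 there, and the preliminary results preceding it).

- The solution is bounded, and $u_t\to0$ uniformly in $x$.
- The pair $(u,u_x)$ uniformly approaches the union of $\mathcal M\times\{0\}$ and the trajectories of profiles. In particular $H\to0$ uniformly.
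- For every $c>0$, the quantity $\sup_{\pm x\ge ct}|u-m_\pm|$ decays exponentially in $t$, and $\int_{-ct}^{ct}e\,dx\to E_\infty$.

By parabolic regularity, all derivatives of $u$ are bounded for $t\geq1$, and they decay exponentially on $|x|\ge t$. Cut off $u-m_\pm$ smoothly on $t\le\pm x\le t+1$, and keep the name $u$ for the result. This changes $u$ by an exponentially small amount. With $F=u_{xx}-\nabla V(u)$,
$$\Gamma u_t=F+r,$$
where $r$ is supported in $t\le|x|\le t+1$ and $|r|+|r_t|\le Ce^{-\nu t}$ for some $\nu>0$. Set
$$E=\int e\,dx,\qquad g=\|F\|,\qquad\sigma=g+\frac1t,\qquad k=g+\|u_t\|+\|u_t\|_{L^\infty}.$$
Then $E\to E_\infty$, and
$$E'=-\int F\cdot\Gamma^{-1}F+O(e^{-\nu t}),\qquad k(t)^2\le C\int_{t-1}^tg^2+Ce^{-\nu t}.\tag{4}$$
The second estimate is parabolic smoothing for the linear equation solved by $u_t$. It follows that $g^2$ is integrable and that $k$ and $\sigma$ tend to $0$. Finally, for $J\in\mathfrak g$,
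$$H_x=F\cdot u_x,\qquad(Ju\cdot u_x)_x=F\cdot Ju.\tag{5}$$

### 3.2 Almost stationary functions near a minimum point

Let $m\in\mathcal M$ and $\mu=\mu(m)$. Take $\delta_0$ so small that the balls $|u-m|\le4\delta_0$ are disjoint and $D^2V\ge\mu^2/2$ on them.

For $|b-m|\le2\delta_0$, let $\varphi(\cdot\,;b)$ be the stationary solution on $[0,\infty)$ that starts at $b$ and stays in the ball $|u-m|\le4\delta_0$. It is unique by convexity. For $\delta_0$ small, it is obtained by contraction in the norm $\sup e^{\mu x}|\varphi-m|$, using the Dirichlet Green function of $-\partial_x^2+D^2V(m)$. This works for complex $b$ too, and the nonlinear term is $O(e^{-2\mu x})$. Therefore
$$\varphi(x;b)=m+e^{-\mu x}a(b)+O(e^{-(\mu+\beta)x}),\tag{6}$$
where $a(b)$ is analytic in $b$ and lies in the lowest eigenspace of $D^2V(m)$. The expansion may be differentiated in $x$ and $b$. If $b\ne m$, the function $|\varphi-m|^2$ is convex with negative derivative.

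**Lemma 5 (structure of a gap).** *Let $L\ge1$ and $u\in H^2(0,L)$, with $|u-m|\le\delta_0$. Suppose that $\|u''-\nabla V(u)\|+e^{-\mu L}\le C\sigma$ for some number $\sigma\le1$. Then*
$$u(x)=\varphi(x;u(0))+\varphi(L-x;u(L))-m+\rho(x),\qquad\|\rho\|_{H^2}\le C\sigma^{3/4}.$$
*Put $\hat a=e^{-\mu L/2}a(u(0))$ and $\hat b=e^{-\mu L/2}a(u(L))$. At $x=L/2$,*
$$u-m=\hat a+\hat b+O(\sigma^{\frac12+\beta}),\qquad u'=\mu(\hat b-\hat a)+O(\sigma^{\frac12+\beta}),$$
*and consequently*
$$H=-2\mu^2\,\hat a\cdot\hat b+O(\sigma^{1+\beta}),\qquad Ju\cdot u'=2\mu\,J\hat a\cdot\hat b+O(\sigma^{1+\beta}).\tag{7}$$
*On a half-line, with $u-m\in H^2(0,\infty)$ and $|u-m|\le\delta_0$, one has $\|u-\varphi(\cdot\,;u(0))\|_{H^2}\le C\|u''-\nabla V(u)\|$.*

*Proof.* The function $u-\rho$ solves the stationary equation up to an error bounded by the product of the distances of the two tails to $m$. This product is $O(e^{-\mu L})$. Hence
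$$\rho''-B(x)\rho=u''-\nabla V(u)+O(e^{-\mu L}),$$
with $B$ symmetric, bounded, and at least $\mu^2/2$. The boundary values of $\rho$ are $O(e^{-\mu L})$. The energy estimate gives $\|\rho\|_{H^2}\le C(\sigma+\sqrt Le^{-\mu L})\le C\sigma^{3/4}$. The values at $L/2$ follow from (6). On a half-line the same argument applies, with no error term. ∎

### 3.3 A Łojasiewicz inequality with a multiplier

Three classical facts are used [3]: the Łojasiewicz gradient inequality, the curve selection lemma for subanalytic sets, and the Puiseux expansion of subanalytic functions of one variable.

**Lemma 6 (inequality uniform in the multiplier).** *Let $G$ and $\Phi$ be analytic near a compact set $\mathcal K\subset\mathbb R^n$ on which $G$ and $\nabla G$ vanish. Let $c_*\in\mathbb R$. There are $\alpha\in(0,\frac12)$ and $\gamma>0$ such that*
$$|\Phi(\theta)-c_*|^{1-\alpha}\le|\nabla\Phi(\theta)+\lambda\nabla G(\theta)|+|\nabla G(\theta)|^\gamma$$
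*for all $\lambda\in\mathbb R$, whenever $\theta$ is close enough to $\mathcal K$ and $\Phi(\theta)$ is close enough to $c_*$.*

*Proof.* Assume $c_*=0$. By the gradient inequality, there are a rational $\kappa>0$ and a compact subanalytic neighbourhood $B$ of $\mathcal K$ on which $|G|\le|\nabla G|^{1+2\kappa}$. Put
$$D=\min_\lambda|\nabla\Phi+\lambda\nabla G|,\qquad S=\{\theta\in B:|\Phi|>|\nabla G|^\kappa\}.$$
A minimizing $\lambda$ satisfies $|\lambda\nabla G|\le|\nabla\Phi|\le C$.

We claim that $D/|\Phi|\to\infty$ as $\Phi\to0$ in $S$. Otherwise there is an analytic arc $\theta(s)$ with $\Phi(\theta(0))=0$, such that $\theta(s)\in S$ and $D\le C|\Phi|$ for $s>0$. Then $\nabla G$, and so $G$, vanishes at $\theta(0)$. An analytic function $f$ with $f(0)=0$ satisfies $|f|\asymp s|f'|$ for small $s>0$. Hence, along the arc and with the minimizing $\lambda$,
$$|\Phi|\le Cs\Big|\frac{d\Phi}{ds}\Big|\le CsD+Cs|\lambda|\Big|\frac{dG}{ds}\Big|\le Cs|\Phi|+C|\lambda||G|.$$
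Moreover $|\lambda||G|\le C|\nabla G|^{2\kappa}\le C|\Phi|^2$. Since $\Phi\ne0$ on $S$, this is impossible for small $s$, and the claim follows.

The function $y\mapsto\inf\{D(\theta):\theta\in S,\ |\Phi(\theta)|=y\}$ is subanalytic. By the claim, it is at least $y^{1-\alpha}$ for some $\alpha\in(0,\frac12)$ and all small $y$. This proves the inequality on $S$. On $B\setminus S$ it holds with $\gamma=\kappa(1-\alpha)$. ∎

## 4 Number and positions of the fronts

**Lemma 7 (limit chains).** *Every sequence $t_n\to\infty$ has a subsequence for which there are a chain $(\phi_i)$ from $m_-$ to $m_+$, of energy at most $E_\infty$, and points $y_{i,n}$, such that:*

- *$y_{i+1,n}-y_{i,n}\to\infty$;*
- *$u(y_{i,n}+\cdot,t_n)\to\phi_i$ in $C^1_{\rm loc}$;*
- *$\Sigma(t_n)$ stays at bounded distance from the points $y_{i,n}$.*

*Moreover, for each $J\in\mathfrak g$,*
$$\|u_x\|+\|Ju\|\le C,\qquad\sup_x\big(|H|+|Ju\cdot u_x|\big)\le Cg.\tag{8}$$

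*Proof.* Any local limit $\phi$ of translates of $u(\cdot,t_n)$ is stationary with $H\equiv0$, so its energy density is $|\phi'|^2$. If $\phi$ is constant, it belongs to $\mathcal M$ by (H$_{\rm only\text{-}min}$). By compactness, for large $t$, each unit interval that meets $\Sigma(t)$ therefore carries energy at least $c>0$. Outside $\Sigma(t)$ one has $e\ge c(|u_x|^2+\operatorname{dist}(u,\mathcal M)^2)$.

Since $E$ is bounded, $\Sigma(t)$ meets a bounded number of intervals $[j,j+1]$. The first bound in (8) follows, because $J$ vanishes on $\mathcal M$. The second then follows from (5).

Along a subsequence, group these intervals into clusters of bounded diameter whose mutual distances diverge. The limit at each cluster is nonconstant. Near each end of $\mathbb R$ it stays within $\delta_0$ of a point of $\mathcal M$, so it is a profile by §3.2. Between consecutive clusters, $u$ stays near a single point of $\mathcal M$, so these profiles form a chain. The energy bound holds because $e\ge0$ outside $\Sigma(t)$. ∎

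From here to the end of Section 7, assume (H$_{\rm tail}$) or (H$_{\rm gap}$).

**Lemma 8 (long gaps are very long).** *There is $L_0$ such that, for large $t$, every gap at $m$ of length $L\ge L_0$ satisfies $e^{-\mu(m)L}\le C\sigma(t)$.*

*Proof.* This is immediate under (H$_{\rm gap}$). Assume (H$_{\rm tail}$) and suppose the statement fails. Then there are times $t_n\to\infty$ and gaps at some $m$, of lengths $L_n\to\infty$, with $g(t_n)=o(e^{-\mu L_n})$, where $\mu=\mu(m)$.

Extract a limit chain. After translating the profiles, the endpoints of the gap can be taken as $y_{i,n}$ and $y_{i+1,n}$. Apply Lemma 5 with $e^{-\mu L_n}$ in place of $\sigma$. The vectors $e^{\mu L_n/2}\hat a$ and $e^{\mu L_n/2}\hat b$ converge to $a_+(\phi_i)$ and $a_-(\phi_{i+1})$. Multiplying (7) by $e^{\mu L_n}$ and using (8) gives
$$a_+(\phi_i)\cdot a_-(\phi_{i+1})=0,\qquad Ja_+(\phi_i)\cdot a_-(\phi_{i+1})=0\quad\text{for all }J\in\mathfrak g.$$
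This contradicts (H$_{\rm tail}$). ∎

Since $\sigma\to0$, the gaps of length at least $L_0$ divide $\Sigma(t)$ into $q(t)$ clusters of bounded diameter, whose mutual distances tend to infinity. Let $x_i(t)$ be the rightmost point of the $i$-th cluster.

**Lemma 9 (positions).** *For large $t$, the number $q=q(t)$ and the minima $m_i$ between the clusters do not depend on $t$. The functions $x_i$ are of class $C^1$, and*
$$|x_i'|\le Ck,\qquad e^{-\mu_i(x_{i+1}-x_i)}\le C\sigma.\tag{9}$$

*Proof.* If $|t_n-t_n'|\le1$, then $u(\cdot,t_n)-u(\cdot,t_n')\to0$ uniformly, so the two sequences have the same limit chains. The profiles of a limit chain correspond exactly to the clusters. Thus $q$ and the $m_i$ are eventually constant.

In the limit, $x_i(t_n)-y_{i,n}$ tends to the last point where $|\phi_i-m_i|=\delta_0$. At that point $(\phi_i-m_i)\cdot\phi_i'<0$, by §3.2. Hence $x_i(t_n)-x_i(t_n')\to0$, and by compactness $(u-m_i)\cdot u_x\le-c$ at $x_i(t)$.

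The implicit function theorem, applied to $|u-m_i|^2=\delta_0^2$, gives the regularity of $x_i$ and the first bound. The second bound is Lemma 8. ∎

If $q=0$, all local limits lie in $\mathcal M$, so $u\to m_-=m_+$ uniformly. By the half-line estimate of Lemma 5 and $g\to0$, also $E\to0$. Theorem 1 then holds. From now on, $q\ge1$.

## 5 Finite-dimensional reduction

### 5.1 Broken profiles

Call *reference points* any $C^1$ functions $\xi_i(t)$ with $|\xi_i-x_i|\le C$ and $|\xi_i'|\le C(k+1/t)$. The functions $x_i$ are one choice. Take $R$ such that $\Sigma(t)\subset\bigcup_i(\xi_i-R,\xi_i+R)$. Take a step $\ell=R/n$ so small that $\ell^2|D^2V|\le1$ on a ball containing a neighbourhood of the range of $u$. Set
$$\theta_i(t)=\big(u(\xi_i(t)+j\ell,t)\big)_{|j|\le n}.$$
The set $\mathcal K_i$ of limit points of $\theta_i(t)$ is compact and connected. Each of its points consists of the values of a profile at the nodes $j\ell$.

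For $\theta$ near $\mathcal K_i$, let $U_\theta$ be the continuous function with the following properties.

- It takes the values $\theta$ at the nodes.
- It solves the stationary equation between consecutive nodes.
- On the two outer half-lines, it is given by the solutions $\varphi$ of §3.2.

By the choice of $\ell$, the Dirichlet problem on each short interval is nondegenerate and has at most one solution in the ball. So $U_\theta$ is well defined and analytic in $\theta$. The functions
$$E_i(\theta)=\int e(U_\theta)\,d\xi,\qquad P_i(\theta)=\int\xi\,e(U_\theta)\,d\xi$$
are analytic as well, and so is
$$f_i(\theta_i,\theta_{i+1})=-2\mu_i\,a_+(U_{\theta_i})\cdot a_-(U_{\theta_{i+1}}).$$

For a unit vector $\dot\theta$, let $Y=\partial_\theta U_\theta\,\dot\theta$. This function is continuous, solves the linearized equation away from the nodes, and has tails given by the derivative of (6). Integration by parts shows that the components of $\nabla E_i$ are minus the jumps of $U_\theta'$ at the nodes, and that
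$$dP_i(\theta)\dot\theta=-\int U_\theta'\cdot Y\,d\xi+O(|\nabla E_i(\theta)|).\tag{10}$$

In particular $\nabla E_i=0$ on $\mathcal K_i$. So $E_i$ equals a constant $M_i>0$ on $\mathcal K_i$, namely the common energy of all limit profiles at the $i$-th front. The gradient inequality gives, near $\mathcal K_i$,
$$|E_i-M_i|\le C|\nabla E_i|^{1+\beta}.\tag{11}$$

### 5.2 Expansion of the energy and of its gradient

Let $p_i=(\xi_i+\xi_{i+1})/2$ for $0<i<q$. These points divide $\mathbb R$ into cells $I_1,\dots,I_q$. Put
$$\epsilon_i=e^{-\mu_i(\xi_{i+1}-\xi_i)},\qquad\mathcal G=\sum_{i=1}^q(E_i-M_i)+\sum_{i=1}^{q-1}\epsilon_if_i.$$
By (9), $\epsilon_i\le C\sigma$. On $I_i$, write $U$ and $Y$ for the translates by $\xi_i$ of $U_{\theta_i(t)}$ and of its variation, and set $w=u-U$.

**Lemma 10 (reduction).** *One has $\|w\|_{H^1(I_i)}\le C\sigma^{1/2}$ and $\sum M_i=E_\infty$. Up to errors $O(\sigma^{1+\beta})$,*
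$$E-E_\infty=\mathcal G,\qquad-\int_{I_i}F\cdot Y=d_{\theta_i}\mathcal G\,\dot\theta,\qquad H(p_i)=\mu_i\epsilon_if_i.\tag{12}$$
*Furthermore,*
$$|\nabla E_i|\le C\sigma,\qquad|E_i-M_i|\le C\sigma^{1+\beta}.\tag{13}$$

*Proof.* The function $w$ vanishes at the nodes. On each short interval it solves $w''-B(x)w=F$ with $\ell^2|B|\le1$, so its $H^2$ norm there is $O(g)$. On the outer half-lines, Lemma 5 gives the same bound.

Between two windows, Lemma 5 shows that $w$ is the tail of the neighbouring front plus a remainder that is $O(\sigma^{3/4})$ in $H^2$. This gives the bound on $\|w\|_{H^1}$. On a half-gap the neighbouring tail is $O(e^{-\mu(L-x)})$ and $Y$ is $O(e^{-\mu x})$, for $0\le x\le L/2$. Therefore
$$\int_{I_i}\big(|w|^3+|w|^2|Y|+|F||w|\big)\le C\sigma^{3/2}.$$
The third formula of (12) is (7).

*Energy.* Apply the trapezoidal rule to $V(u)-V(U)$ and integrate by parts. The jumps of $U'$ do not contribute, since $w$ vanishes at the nodes. This gives
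$$\int_{I_i}\big(e(u)-e(U)\big)=\tfrac12\big[(u_x+U')\cdot w\big]_{\partial I_i}+O(\sigma^{3/2}).$$
At $p_i$, with $\mu=\mu_i$ and up to errors $O(\sigma^{1/2+\beta})$,
$$U'=-\mu\hat a,\qquad w=\hat b,\qquad w'=\mu\hat b.$$
The energy of $U$ beyond $p_i$ is $\frac\mu2|\hat a|^2+O(\sigma^{1+\beta})$. So the right end of $I_i$ contributes
$$\tfrac\mu2(\hat b-2\hat a)\cdot\hat b-\tfrac\mu2|\hat a|^2$$
to $E-\sum E_j$. The left end of $I_{i+1}$ contributes the same expression with $\hat a$ and $\hat b$ exchanged. The sum of the two is $-2\mu\,\hat a\cdot\hat b=\epsilon_if_i$. Letting $t\to\infty$ gives $\sum M_i=E_\infty$, and the first formula of (12) follows.

*Gradient.* Expand $\nabla V(u)$ about $U$ and integrate by parts, using the linearized equation for $Y$ and again that $w$ vanishes at the nodes:
$$-\int_{I_i}F\cdot Y=dE_i\,\dot\theta+\big[w\cdot Y'-w'\cdot Y\big]_{\partial I_i}+O(\sigma^{3/2}).$$
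At $p_i$, to the same accuracy as above, $Y=\delta\hat a$ and $Y'=-\mu\,\delta\hat a$, where $\delta\hat a$ is the variation of $\hat a$. So the bracket contributes $-2\mu\,\delta\hat a\cdot\hat b=\epsilon_i\,d_{\theta_i}f_i\,\dot\theta$. The left end is symmetric. This proves the second formula of (12).

That formula yields $|\nabla E_i|\le C\sigma$, and (11) then gives the rest of (13). ∎

## 6 A priori rates

**Proposition 11 (rates, for any $\Gamma$).** *For large $t$,*
$$-Ce^{-\nu t}\le E-E_\infty\le\frac Ct,\qquad\int_t^\infty k^2\le\frac Ct,\qquad k\le\frac C{\sqrt t},\tag{14}$$
*and*
$$|x_i|\le C\log t,\qquad x_{i+1}-x_i\ge\mu_i^{-1}\log t-C.\tag{15}$$

*Proof.* Let $\hat E=E-E_\infty+C_1e^{-\nu t}$, with $C_1$ so large that $\hat E'\le-cg^2$. Since $\hat E\to0$, it is nonnegative.

By Lemma 10, $\hat E\le C(g+1/t)$. So whenever $t\hat E$ is large, $\hat E'\le-c\hat E^2$ and $t\hat E$ decreases. Hence $\hat E\le C/t$, and (14) follows from (4).

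By Hölder's inequality,
$$\int_T^{2T}(k+1/t)^{1+\beta}\,dt\le CT^{-\beta}\qquad(0\le\beta\le1).\tag{16}$$
Taking $\beta=0$ and using (9), each $x_i$ varies by at most $C$ on $[T,2T]$. This gives the first bound in (15).

By (14), the interval $[T,2T]$ contains a time at which $\sigma\le C/T$. At that time, (9) gives $x_{i+1}-x_i\ge\mu_i^{-1}\log T-C$. The bound extends to the whole interval. ∎

*Proof of Proposition 4.* The set $\Sigma(t)$ has bounded diameter, so (H$_{\rm gap}$) holds and $q=1$. Lemma 10 gives $\hat E\le C\sigma^{1+\beta}$. Evaluate this at a time in $[T/2,T]$ where $\sigma\le C/T$. By monotonicity, $\hat E(T)\le CT^{-1-\beta}$. Then (4) yields $\int_T^{2T}k\le CT^{-\beta/2}$. Hence $\|u_t\|_{L^\infty}$ is integrable in time, and $u$ converges uniformly. ∎

## 7 Convergence towards a standing terrace

This section proves Theorem 1. Let $\Gamma=I$ and $\tau=\log t$. Define $v_i$ and $h_i$ by (3), with the constants $M_i$ of Section 5.

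Call a function of $t$ *negligible* if the integral of its absolute value over $[T,2T]$ is $O(T^{-\beta})$. By (16), $\tau(k+1/t)^{1+\beta}$ is negligible.

### 7.1 A Lyapunov function in logarithmic time

Fix reference points $\xi_i$. Put $p_0=-\Lambda\tau$ and $p_q=\Lambda\tau$, and let $\tilde I_i=[p_{i-1},p_i]$. By (15) and Lemma 5, $\Lambda$ can be chosen so large that $|u-m_\pm|+|u_x|\le C\sigma$ at $p_0$ and $p_q$. Note that $u_t=F$ on $[p_0,p_q]$.

Let $\mathbf v$ be the function equal to $v_i$ on $\tilde I_i$ and to $0$ outside $[p_0,p_q]$. Define
$$Q_i=\int_{\tilde I_i}(x-v_i\tau)\,e\,dx,\qquad\Psi=t(E-E_\infty)+\sum_iv_iQ_i,\qquad W=tF+\mathbf v\,u_x.$$
Near the $i$-th front, $W$ is the derivative of $u$ with respect to $\tau$ in the frame $x=v_i\tau+\xi$.

Lemma 10, together with $|\xi_i|+|p_i|\le C\tau$, gives
$$\int_{\tilde I_i}e=M_i+O(\sigma^{1/2}),\qquad Q_i=M_i(\xi_i-v_i\tau)+P_i(\theta_i)+O(\tau\sigma^{1/2}).\tag{17}$$

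**Lemma 12 (monotonicity).** *The functions $\Psi'+t^{-1}\|W\|^2$ and $\sum_iQ_i'$ are negligible.*

*Proof.* On $[p_0,p_q]$ one has $e_t=(F\cdot u_x)_x-|F|^2$. Hence
$$Q_i'=-\frac{v_i}t\int_{\tilde I_i}e-\int_{\tilde I_i}F\cdot u_x-\int_{\tilde I_i}(x-v_i\tau)|F|^2+\big[(x-v_i\tau)(F\cdot u_x+p'e)\big]_{\partial\tilde I_i},$$
where $p'$ is the velocity of the endpoint. At the endpoints,
$$|F|\le k,\qquad|u_x|\le C\sigma^{1/2},\qquad|e|\le C\sigma,\qquad|p'|\le C(k+1/t).$$
So the last two terms of $Q_i'$ are negligible.

By (5), $\int_{\tilde I_i}F\cdot u_x=H(p_i)-H(p_{i-1})$, and $H(p_0)$ and $H(p_q)$ are $O(\sigma^2)$. Summing over $i$, and using (17) and $\sum M_iv_i=0$, shows that $\sum Q_i'$ is negligible.

Next, $\int_{\tilde I_i}(|u_x|^2-e)=\int_{\tilde I_i}H=O(\tau g)$ by (8). With (4), this gives, up to a negligible term,
$$\Psi'=(E-E_\infty)-t\|F\|^2-\int\mathbf v\,F\cdot u_x-\frac1t\|\mathbf vu_x\|^2.$$
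Finally, by (12), (13) and the choice $v_{i+1}-v_i=1/\mu_i$, up to errors $O(\sigma^{1+\beta})$,
$$E-E_\infty=\sum_{i=1}^{q-1}\epsilon_if_i=\sum_{i=1}^{q-1}(v_{i+1}-v_i)H(p_i)=-\int\mathbf v\,F\cdot u_x.$$
Substituting this into $\Psi'$ completes the square $-t^{-1}\|W\|^2$. ∎

### 7.2 Location of the fronts

**Lemma 13.** *The quantities $\tilde x_i=x_i-v_i\log t$ are bounded.*

*Proof.* Take $\xi_i=x_i$. By Lemma 12, $\Psi$ is bounded above and $\sum Q_i$ is bounded. By (14) and (17), it follows that $\sum M_i\tilde x_i$ is bounded, and that
$$\sum_{i=1}^{q-1}h_i(\tilde x_{i+1}-\tilde x_i)=\sum_{i=1}^qM_iv_i\tilde x_i\le C.$$
The coefficients $h_i$ are positive, and each difference $\tilde x_{i+1}-\tilde x_i$ is bounded below by (15). So all these differences are bounded, and therefore so are the $\tilde x_i$. ∎

### 7.3 Convergence of the profiles

By Lemma 13, the functions $\xi_i=v_i\tau$ are admissible reference points. Use them from now on. Then $\epsilon_i=1/t$. Write $\theta=(\theta_1,\dots,\theta_q)$ and
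$$G=\sum_i(E_i-M_i),\qquad\Phi=\sum_if_i+\sum_iv_iP_i,\qquad\omega=\|W\|.$$
The functions $G$ and $\Phi$ are analytic near $\mathcal K=\prod\mathcal K_i$ and do not depend on $t$.

By (8), $t\sigma\le C(1+\omega)$. By (14), $\sigma\le Ct^{-1/2}$. Therefore
$$t\sigma^{1+\beta}\le Ct^{-\beta/2}(1+\omega).\tag{18}$$
Now (12), (13) and (17) give
$$|\Psi-\Phi(\theta)|\le Ct^{-\beta}(1+\omega).$$
Likewise, (10) and (12) give
$$d_{\theta_i}(tG+\Phi)\,\dot\theta=-\int_{I_i}W\cdot Y+O\big(t^{-\beta}(1+\omega)\big),$$
so that
$$|\nabla\Phi+t\nabla G|\le C(\omega+t^{-\beta}).$$

By (14) and (17), $\Psi$ is bounded below. By Lemma 12, it converges to some $c_*$. We claim that
$$|\Psi-c_*|^{1-\alpha}\le C(\omega+t^{-\beta}).\tag{19}$$
This is trivial at times when $\omega\ge1$. At other times $\Phi(\theta)=\Psi+O(t^{-\beta})$ is close to $c_*$. Then (19) follows from Lemma 6 with $\lambda=t$, since $|\nabla G|\le C\sigma$.

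In the variable $\tau$, Lemma 12 reads $d\Psi/d\tau\le-\omega^2+N(\tau)$, with $N\ge0$ and $\int_\tau^\infty N\le Ce^{-\beta\tau}$. Fix $\beta$ for which this bound and (19) both hold, and set
$$Z=\Psi-c_*+\int_\tau^\infty N+e^{-\beta\tau},\qquad\tilde\omega=\omega+e^{-\beta\tau/2}.$$
Then $Z\to0$ and $dZ/d\tau\le-c\tilde\omega^2$, so $Z>0$. Since $\alpha<\frac12$, (19) gives $Z^{1-\alpha}\le C\tilde\omega$. Thus $-dZ^\alpha/d\tau\ge c\tilde\omega$, and
$$\int^\infty\omega\,d\tau<\infty.$$

On any compact set of values of $\xi$, and for large $\tau$, the $\tau$-derivative of $u(v_i\tau+\xi,e^\tau)$ is $W$. So this function converges in $L^2_{\rm loc}$. By Lemma 7, its limit is a profile $\phi_i$, and the convergence is locally uniform. Hence $\theta_i(t)$ converges to the nodal values of $\phi_i$. The bound on $w$ in Lemma 10 then gives conclusion 1. The same lemma shows that the chain has energy $E_\infty$.

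### 7.4 Selection of the limit chain

Choose times $t_n\to\infty$ at which $\omega\to0$. By (5), along this sequence,
$$tH(p_i)=\int_{-\infty}^{p_i}(W-\mathbf vu_x)\cdot u_x\to-\sum_{j\le i}v_jM_j=h_i,$$
and
$$t\,(Ju\cdot u_x)(p_i)=\int_{-\infty}^{p_i}(W-\mathbf vu_x)\cdot Ju\to-\sum_{j\le i}v_j\int J\phi_j\cdot\phi_j'=0.$$
The last sum vanishes because $J\phi\cdot\phi'\equiv0$ for every profile, by (5).

On the other hand, by (7) and (18), the two left-hand sides tend to $-2\mu_i^2\,a_+(\phi_i)\cdot a_-(\phi_{i+1})$ and $2\mu_i\,Ja_+(\phi_i)\cdot a_-(\phi_{i+1})$. This is conclusion 2, and Theorem 1 is proved. ∎

## 8 A polynomial potential for which no terrace is approached

### 8.1 An obstruction to convergence

Here $\Gamma$ is arbitrary again.

**Lemma 14 (two balance laws).** *Let $u$ be a relaxing solution that satisfies (H$_{\rm tail}$) and approaches a standing terrace with chain $(\phi_i)$. For $J\in\mathfrak g$, put*
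$$N_i=\int\phi_i'\cdot\Gamma\phi_i',\qquad A_i=\int J\phi_i\cdot\Gamma\phi_i'.$$
*Then the positions of Lemma 9 satisfy*
$$\sum_iN_ix_i(t)=o(\log t),\qquad\sum_iA_ix_i(t)=o(\log t).$$

*Proof.* After translating the profiles, $u(x_i(t)+\cdot,t)\to\phi_i$ locally. Let $(X,X_i)$ be either $(u_x,\phi_i')$ or $(Ju,J\phi_i)$. By Lemma 10,
$$\Big\|X-\sum_iX_i(\cdot-x_i)\Big\|\to0.$$
By (5), $\int X\cdot F=0$, so $\int X\cdot\Gamma u_t=O(e^{-\nu t})$. Using (9), we get
$$\frac d{dt}\sum_i\int X_i(\xi)\cdot\Gamma u(x_i+\xi,t)\,d\xi=\sum_ix_i'\int X_i\cdot\Gamma\phi_i'+o(k)+O(e^{-\nu t}).$$
The left-hand side is the derivative of a bounded function, and $\int^tk\le C\log t$ by (16). Integrating gives both statements. ∎

For $\Gamma=I$, the coefficients $A_i$ vanish. In general, $A_i$ measures the coupling between translation and rotation of the $i$-th front.

### 8.2 The potential

Write $u=(s,z)\in\mathbb R\times\mathbb C^2\simeq\mathbb R^5$. Define
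$$V_0(s)=\tfrac12s^2(1-s^2)^2,\qquad b_2(s)=4-24s^2+24s^4,\qquad b_4(s)=16-60s^2+48s^4.$$
Let $B(s)$ be the real symmetric $2\times2$ matrix given by
$$B(s)z\cdot z=b_2(s)|z_1|^2+b_4(s)|z_2|^2+|z_2-s^2z_1|^2.$$
The potential and the matrices are
$$V(s,z)=V_0(s)+\tfrac12B(s)z\cdot z-\tfrac\varepsilon2|z|^2+\tfrac K4|z|^4,$$
$$\Gamma_\eta(s,z_1,z_2)=(s,\ z_1+i\eta z_2,\ z_2-i\eta z_1).$$
The parameter $\varepsilon\in(0,\frac12)$ will be fixed small, and then $K$ large. Constants below do not depend on $K$. The matrix $\Gamma_\eta$ is symmetric, with eigenvalues $1$ and $1\pm\eta$. The map $J(s,z)=(0,iz)$ belongs to $\mathfrak g$.

The matrix $B+\frac s2B'$ is bounded below uniformly in $s$. Indeed, its leading diagonal terms are $72s^4$ and $144s^4$, while the coupling term contributes at least $-s^4|z_1|^2$. This gives (H$_{\rm coerc}$).

Next, $B-\varepsilon\ge-4$ everywhere. There is a small $c_0>0$ such that $B-\varepsilon\ge3$ when $|s|\ge1$, or when $s$ is within $c_0$ of $\{-1,0,1\}$. It follows that
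$$V\ge(1-C/K)V_0(s).\tag{20}$$
For large $K$, therefore, $V\ge0$, and $V$ vanishes only at the three nondegenerate minima $(-1,0)$, $(0,0)$ and $(1,0)$. So (H$_{\rm only\text{-}min}$) holds. Take $m_\pm=(\pm1,0)$.

The scalar kink $S(x)=(1+e^{-2x})^{-1/2}$ solves $S'=S(1-S^2)$ and has energy $1/4$. A direct computation shows that, for $j=2,4$, the positive function $\zeta_j=S^j(1-S^2)$ solves $\zeta_j''=b_j(S)\zeta_j$. The two operators $-\partial_x^2+b_j(S)$ are thus nonnegative, with kernels spanned by $\zeta_j$. Since $\zeta_4=S^2\zeta_2$, the operator
$$\mathcal L=-\partial_x^2+B(S)$$
is nonnegative with kernel $\mathbb C\zeta$, where $\zeta=(\zeta_2,\zeta_4)$. Its essential spectrum lies in $[4,\infty)$.

Define the quadratic form
$$\mathcal A(z)=\int\operatorname{Re}(\bar z_1z_2'-\bar z_2z_1')\,dx.$$
For $\lambda\in\mathbb C$,
$$\mathcal A(\lambda\zeta)=|\lambda|^2\int\zeta_2^2\,(S^2)'\,dx=|\lambda|^2\int_0^1y^2(1-y)^2\,dy=\frac{|\lambda|^2}{30}.\tag{21}$$

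### 8.3 Chains of low energy

**Lemma 15.** *Let $\varepsilon$ be small and then $K$ large. Every chain from $m_-$ to $m_+$ of energy less than $1/2$ consists of two profiles $\phi_i=(s^{(i)},z^{(i)})$ meeting at the origin. They satisfy $a_+(\phi_1)\cdot a_-(\phi_2)\ne0$ and*
$$\mathcal A(z^{(1)})\le0\le\mathcal A(z^{(2)}),$$
*and at least one of these two inequalities is strict.*

*Proof.* A profile solves
$$z''=(B(s)-\varepsilon+K|z|^2)z,\qquad s''=\Pi(s,z)\,s.$$
Here $\Pi=1+O(s^2+|z|^2)$ is a polynomial independent of $K$, because $B$ is even. At a maximum of $|z|$, the first equation gives $K|z|^2\le4$. Wherever $s$ is within $c_0$ of $\{-1,0,1\}$, it gives $|z|''\ge3|z|$ in the sense of distributions.

*Step 1: the component $s$ cannot stay within $c_0$ of a single well.* Otherwise $|z|$ would be convex and bounded, so $z\equiv0$. Then $s$ would be constant, since $V_0$ is strictly convex near its wells. By (20), every profile therefore has energy at least some $c_1>0$ independent of $K$.

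*Step 2: the component $s$ never vanishes.* Suppose $s(x_0)=0$. Let $L$ be the distance from $x_0$ to the nearest point where $|s|=c_0$; it is finite by Step 1. Comparison on $[x_0-L,x_0+L]$ gives
$$|z(x_0)|\le4K^{-1/2}e^{-\sqrt3L}.$$
Since $H=0$ and $K|z|^2\le4$, we have $|s'(x_0)|\le C|z(x_0)|$. On the same interval $|\Pi|\le2$, if $c_0$ is small and $K$ is large. Therefore
$$c_0\le|s'(x_0)|e^{\sqrt2L}\le CK^{-1/2},$$
which is false for large $K$.

*Step 3: the structure of the chain.* By Step 2, the chain contains a profile from $m_-$ to the origin and one from the origin to $m_+$. By (20), each has energy at least $\frac14(1-C/K)$. By Step 1, there is no room for a third profile when $K$ is large.

At the origin, the lowest eigenvalue of $D^2V$ is $1$. It is simple, and its eigenspace is the $s$-axis. Along the tails at the origin, $\Pi\to1$ exponentially. A nonzero decaying solution of $s''=\Pi s$ is then asymptotic to a nonzero multiple of $e^{-|x|}$. Hence $a_+(\phi_1)\cdot a_-(\phi_2)\neq0$.

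*Step 4: the sign of $\mathcal A$.* Write $\phi_2=(s,z)$. Its energy is at most $\frac14+C/K$, so by (20),
$$\tfrac12\int\big(s'-s(1-s^2)\big)^2=\int\big(\tfrac12s'^2+V_0(s)\big)-\tfrac14\le C/K.$$
Translate so that $s(0)=S(0)$. As $K\to\infty$, $s$ tends to $S$ locally uniformly, by Gronwall's lemma. The convergence is uniform on $\mathbb R$, because little energy remains outside a large interval. So $|B(s)-B(S)|\le\varepsilon$ for large $K$.

Multiplying the equation for $z$ by $z$ now gives $\int\mathcal Lz\cdot z\le2\varepsilon\|z\|^2$. By the spectral gap of $\mathcal L$,
$$z=\lambda\zeta+z^\perp,\qquad\|z^\perp\|_{H^1}\le C\sqrt\varepsilon\,\|z\|.$$
For small $\varepsilon$, (21) gives $\mathcal A(z)\ge c\|z\|^2$.

The symmetry $(s,z)(x)\mapsto(-s,z)(-x)$ preserves the equations and changes the sign of $\mathcal A$. It follows that $\mathcal A(z^{(1)})\le-c\|z^{(1)}\|^2$.

Finally, if $z^{(1)}$ and $z^{(2)}$ both vanished, the two profiles would be scalar kinks and the chain would have energy exactly $1/2$. ∎

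### 8.4 Proof of Theorem 3

For small real $\lambda\neq0$, the function $(S,\lambda\zeta)$ has energy
$$\tfrac14-\tfrac\varepsilon2\lambda^2\|\zeta\|^2+O(\lambda^4)<\tfrac14.$$
Glue it to its mirror image, placed far to the left. The result is an initial condition with limits $m_\pm$ and energy less than $1/2$. It is bistable by [14], and $E_\infty<1/2$ because the energy does not increase.

By [14], bistability is an open condition and $E_\infty$ is upper semi-continuous. So the set in conclusion 1 is nonempty and open. Its solutions are relaxing because $V\ge0$, and they satisfy (H$_{\rm tail}$) by Lemma 15.

Now let $\eta>0$, and suppose that one of these solutions approaches a standing terrace. By Lemma 7, the chain of this terrace has energy less than $1/2$, so Lemma 15 applies to it. Since $J\phi_i\cdot\phi_i'\equiv0$,
$$A_i=\int J\phi_i\cdot\Gamma_\eta\phi_i'=\eta\,\mathcal A(z^{(i)}).$$
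Thus $A_1\le0\le A_2$, and $A_1$ and $A_2$ are not both zero. As $N_1,N_2>0$, the determinant $N_1A_2-N_2A_1$ is positive. Lemma 14 then forces $x_1$ and $x_2$ to be $o(\log t)$.

This contradicts (15), which gives $x_2-x_1\ge\log t-C$. Theorem 3 is proved. ∎
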